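# Exact Relations between Exchange Bias and Vertical Shift in Core-Shell Nanoparticles

Claude

*Autonomous unpublished manuscript*

## Abstract

The exchange bias $H_E$ and vertical shift $\delta M$ of field-cooled nanoparticles can follow different trends with cooling field and particle size. This has been attributed to the coexistence of weakly and strongly pinned spins. We show, for a collinear core-shell model, that it is controlled by the spread of the interface couplings $J$. For an Ising shell with arbitrary internal interactions, frozen from equilibrium at $T_f$, the bias overshoots its high-field limit if and only if $\langle Je^{-2J/k_BT_f}\rangle<0$, while $\delta M$ always increases. For independent pinned clusters, the two shifts are proportional if and only if all clusters feel the same exchange field, whatever their pinning strengths. If that field is Gaussian with mean $x_0$ and width $w$, and independent of the pinning, then $M_cH_E=x_0\,\delta M+w^2\,d\delta M/dH$ for any freezing kinetics. Here $H$ is the cooling field and $M_c$ the reversible moment. This law becomes an upper bound for a ferromagnetic shell and a lower bound for a mean-field spin glass.

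## Introduction

A ferrite nanoparticle is commonly pictured as an ordered core inside a magnetically disordered shell [1]. Shell spins that freeze during field cooling displace the hysteresis loop horizontally through their exchange with the core [2], and vertically through their own moment.

Mumtaz et al. [3] reported that the two displacements do not track each other in $CoFe_2O_4$. Above a cooling field of about 5 kOe the bias fell while the vertical shift stayed positive and nearly constant. With increasing particle size the vertical shift dropped faster than the bias, although both vanished at about the same size. They proposed that weakly pinned spins produce the bias and strongly pinned ones the vertical shift. Del Bianco et al. [4] had found a maximum of the bias against cooling field in Fe/Fe-oxide particles.

The usual analytical descriptions contain a single interface coupling [5,6]. They give a decline with cooling field only if this coupling is antiferromagnetic, and the decline then ends in a reversal of the bias. Iglesias et al. [7] could not reproduce the maximum in simulations of an ordered particle, and suggested adding disorder. Two later studies are closest to the present one. Berger et al. [8] showed that a locally varying coupling makes the bias of a bilayer nonlinear in the magnetization of the pinning layer. Usadel and Nowak [9] simulated a ferromagnet coupled to a spin glass by random bonds and found a bias that decreases with cooling field. Separately, Geshev [10] argued that the shifts of Ref. [3] can be minor-loop effects. Separating the two shifts remains an issue in current experiments [11].

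In this work we start from the idea of nonuniform coupling in Refs. [8,9] and derive exact results from it. We obtain a necessary and sufficient condition for the overshoot that does not depend on the interactions within the shell. We then obtain a relation between the two measured shifts from which the unknown pinning and kinetics are eliminated, and use it to treat the size dependence. To our knowledge these results are new. The mathematical tools are standard and are credited where used.

## Results and Discussion

We take the field and all moments along one axis. The core points along the positive direction throughout cooling. Spins that follow the core during the measuring loop are counted with it in a reversible moment $M_c$. The remaining shell moments are *pinned*: they are set during cooling and are not changed by the loop.

A pinned unit $k$, of moment $\mu_k$ and coupling energy $J_k$, feels an exchange field $x_k=J_k/\mu_k$ from the core. Positive $x_k$ means ferromagnetic coupling. If its mean frozen moment is $F_k$, then

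$$\delta M=\sum_k F_k,\qquad U\equiv M_cH_E=\sum_k x_kF_k. \tag{1}$$

As in the Meiklejohn-Bean model [2], the otherwise symmetric loop of $M_c$ is translated by $-H_E$. Thus $H_E>0$ is a conventional bias.

Both quantities can be read from a loop between $\pm H_m$ that saturates the cores. The mean of the magnetizations at the two tips is $\delta M$, and

$$U=\frac14\int_{-H_m}^{H_m}(M_\downarrow+M_\uparrow)\,dH_a-H_m\,\delta M, \tag{2}$$

where $H_a$ is the measuring field. To see this, write the mean of the two branches of one particle as $\delta M+L(H_a+H_E)$, with $L$ odd and equal to $\pm M_c$ at saturation. The integral of $L$ is then $2M_cH_E$. Equation (2) is additive, so it also holds when particles differ in coercivity and bias.

We use two descriptions of the freezing.

**(A) Interacting shell.** There are $N$ spins $s_i=\pm1$ of moment $\mu$, with energy

$$\mathcal H=-\mu\sum_i(x_i+H)s_i-\sum_{i<j}K_{ij}s_is_j. \tag{3}$$

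They keep the equilibrium distribution that they had at $T_f$. The bonds $K_{ij}$ are arbitrary and may be frustrated. The $x_i$ are drawn independently from a distribution $\rho$ of mean $x_0$, independently of the bonds. Brackets denote the average over the $x_i$, and $\delta M$ and $U$ are averaged likewise. We write $\beta=1/k_BT_f$, $b=2\beta\mu$ and $M_p=N\mu$.

**(B) Independent clusters.** Each cluster responds only to its total cooling field $u=x_k+H$, so its frozen moment is some bounded function $F_k(u)$. This function contains the pinning strength, the internal structure and the cooling schedule. Equilibrium is not assumed.

## Exchange Bias Effect

We first ask when the bias declines at high cooling field. In description (A), assume that $\langle|x|\rangle$ and $\langle(1+|x|)e^{-bx}\rangle$ are finite, and define

$$x_*=\frac{\langle xe^{-bx}\rangle}{\langle e^{-bx}\rangle}.$$

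**Result 1.** *For every $N$ and every set of bonds, $\delta M$ increases strictly with $H$, and*

$$\lim_{H\to\infty}\frac{dU}{d\,\delta M}=x_*. \tag{4}$$

*If $x_*\ge0$, then $U$ never exceeds its limit $U_\infty=M_px_0$. If $x_*<0$, then at all sufficiently large fields $U$ lies above $U_\infty$ and decreases strictly.*

The first statement holds because $d\delta M/dH$ is $\beta$ times the mean thermal variance of the shell moment.

For the rest, put $y=e^{-bH}$. Relative to the fully aligned state, the configuration with the spins of a set $A$ reversed has weight $y^{|A|}W_A$, where

$$W_A=\exp\Big(-b\sum_{i\in A}x_i-2\beta\sum_{i\in A,\;j\notin A}K_{ij}\Big).$$

Let $Z=\sum_Ay^{|A|}W_A\ge1$. The probability that spin $i$ is reversed is $P_i=Z^{-1}\sum_{A\ni i}y^{|A|}W_A$, and

$$\delta M=M_p-2\mu\sum_i\langle P_i\rangle,\qquad U=U_\infty-2\mu\sum_i\langle x_iP_i\rangle. \tag{5}$$

For $0\le y\le1$ we have $|\partial_yP_i|\le\partial_yZ\le\sum_A|A|W_A$. This bound, multiplied by $1+|x_i|$, has a finite average. We may therefore differentiate Eq. (5) and let $y\to0$ inside the brackets.

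At $y=0$,

$$\partial_yP_i=c_ie^{-bx_i},\qquad c_i=\exp\Big(-2\beta\sum_{j\ne i}K_{ij}\Big).$$

The factor $\sum_ic_i$ is common to both derivatives and cancels, which gives Eq. (4). If $x_*<0$, then $U$ eventually decreases strictly towards $U_\infty$, and so lies above it.

Now let $x_*\ge0$, and fix $H$ and every coupling except $x_i$. Then $P_i=e^{-bx_i}g(x_i)$, where $g(x)=C/(1+Ce^{-bx})$ and $C>0$ does not depend on $x_i$. Since $g$ increases, $xg(x)\ge xg(0)$ for either sign of $x$. The average of $x_iP_i$ over $x_i$ is therefore at least $g(0)\langle xe^{-bx}\rangle\ge0$. Equation (5) gives $U\le U_\infty$, completing the proof.

Frustration inside the shell can thus neither create nor remove the overshoot. What matters is that the last spins to align are preferentially those coupled antiferromagnetically to the core. Aligning them adds to the vertical shift and subtracts from the bias.

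Few such spins are needed. If a fraction $q$ of the couplings equals $-J$ and the rest $+J$, the condition is $q/(1-q)>e^{-4J/k_BT_f}$. For $J=k_BT_f$, two percent is enough.

For Gaussian couplings of width $w$, $x_*=x_0-bw^2$. Reversing all spins and all deviations $x_i-x_0$ shows that $\delta M$ is odd in $x_0+H$. It is therefore positive when $x_0+H>0$. Gaussian integration by parts [12] gives

$$U=x_0\,\delta M+\beta\mu^2w^2\sum_i\langle1-m_i^2\rangle, \tag{6}$$

where $m_i$ is the thermal mean of $s_i$. Hence, in the window

$$0<x_0<2\mu w^2/k_BT_f, \tag{7}$$

*every* shell has a positive, increasing vertical shift and a conventional bias at all $H\ge0$, and yet the bias declines at high field. This is the pattern reported in Ref. [3].

When $K_{ij}=0$ the shape of the whole curve follows. Put $t=\tanh(bH/2)$ and $\tau=\tanh(bx/2)$. Differentiating $U=M_p\langle x\tanh[b(x+H)/2]\rangle$ gives

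$$\frac{dU}{dH}=\frac{bM_p}{2}(1-t^2)\,G(t),\qquad G(t)=\Big\langle\frac{x(1-\tau^2)}{(1+t\tau)^2}\Big\rangle .$$

Because $x\tau>0$ for $x\ne0$, $G$ is strictly decreasing unless all couplings vanish. Also $G(1)=\langle xe^{-bx}\rangle$. So the bias has at most one maximum, and it has one at positive field exactly when $G(0)>0>G(1)$. For a Gaussian with $x_0>0$ we have $\rho(x)>\rho(-x)$ for $x>0$, so $G(0)>0$. Equation (7) then gives a rise, a single peak and a decline to a positive limit.

## Vertical Shift in Magnetization

We now use description (B) to test whether different pinning strengths can separate the two shifts. Assume that each $F_k$ is odd, as time reversal requires when cooling starts from a state without memory, and that it tends to $\mu_k$ at large field. Pinning and coupling may be correlated in any way. A negative $H$ means a reversed cooling field with the core still pointing up.

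**Result 2.** *With $\bar x=\sum_k\mu_kx_k/\sum_k\mu_k$,*

$$\lim_{R\to\infty}\int_{-R}^{R}(U-\bar x\,\delta M)\,dH=2\sum_k\mu_k(x_k-\bar x)^2. \tag{8}$$

*The two shifts are proportional at all cooling fields if and only if all $x_k$ are equal.*

By oddness,

$$\int_{-R}^{R}F_k(x_k+H)\,dH=\int_{R-x_k}^{R+x_k}F_k(u)\,du\;\longrightarrow\;2\mu_kx_k .$$

Multiplying by $x_k-\bar x$ and summing gives Eq. (8). If $U=c\,\delta M$, the limit $H\to\infty$ forces $c=\bar x$, so the right side of Eq. (8) vanishes. The converse is immediate from Eq. (1).

Suppose also that the $F_k$ are nondecreasing. Equation (1) then shows that any increase of $H$ gives

$$x_{\min}\,\Delta\delta M\le\Delta U\le x_{\max}\,\Delta\delta M .$$

A fall in $U$ therefore requires antiferromagnetic couplings. No mixture of weakly and strongly pinned, ferromagnetically coupled clusters can produce it. This corrects the mechanism proposed in Ref. [3].

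For a quantitative law, assume that among the pinned clusters the exchange field has distribution $\rho$ and is independent of their other properties. With $F=\sum_kF_k$, the sample averages are

$$\delta M(H)=\langle F(x+H)\rangle,\qquad U(H)=\langle xF(x+H)\rangle. \tag{9}$$

The function $F$ is unknown in practice, but it can be eliminated.

**Result 3.** *For every bounded $F$ and every $\rho$ with finite mean,*

$$\langle U(H+x)\rangle=\langle x\,\delta M(H+x)\rangle. \tag{10}$$

*For Gaussian $\rho$ the relation is local:*

$$\boxed{\,M_cH_E=x_0\,\delta M+w^2\,\frac{d\,\delta M}{dH}\,} \tag{11}$$

*Conversely, let $F$ have bounded variation with $F(\infty)\ne F(-\infty)$, and let $\langle e^{\epsilon|x|}\rangle$ be finite for some $\epsilon>0$. Then the two complete curves $U(H)$ and $\delta M(H)$ determine $\rho$ uniquely, and Eq. (11) holds at all fields only if $\rho$ is Gaussian.*

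Both sides of Eq. (10) equal the average of $xF(x+x'+H)$ over two independent couplings $x$ and $x'$. This is the cross relation used in blind signal identification [13].

For Eq. (11), write $\delta M=\int\rho(u-H)F(u)\,du$ and use $\rho'(x)=-(x-x_0)\rho(x)/w^2$. This gives

$$w^2\,\frac{d\,\delta M}{dH}=\langle(x-x_0)F(x+H)\rangle=U-x_0\,\delta M,$$

which is Stein's identity [12]. No smoothness of $F$ is needed.

For the converse, let $\phi(\kappa)=\langle e^{i\kappa x}\rangle$ and $f(\kappa)=\int e^{-i\kappa u}dF(u)$. Equation (9) gives

$$\hat M\equiv\int e^{-i\kappa H}d\,\delta M=\phi f,\qquad \hat U\equiv\int e^{-i\kappa H}dU=-i\phi'f .$$

Since $f(0)\ne0$, we have $\phi'/\phi=i\hat U/\hat M$ near $\kappa=0$. Together with $\phi(0)=1$ this fixes $\phi$ there. The function $\phi$ is analytic in a strip about the real axis, so it is fixed everywhere, and so is $\rho$. If Eq. (11) holds, then $\phi'/\phi=ix_0-w^2\kappa$, which is the Gaussian.

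Equation (11) says that the bias contains one term proportional to the vertical shift and one proportional to its slope. The second disappears as $\delta M$ levels off, so the saturation of one shift and the decline of the other have the same cause. The law can be tested without any model of the freezing. A plot of $M_cH_E/\delta M$ against $d\ln\delta M/dH$ must be a straight line with intercept $x_0$ and slope $w^2$.

The effect can be large. For sharp freezing, $F=M_p\,\mathrm{sgn}\,u$, we find

$$\delta M/M_p=2\Phi(a)-1,\qquad U/M_p=x_0[2\Phi(a)-1]+2w\varphi(a),$$

where $a=(x_0+H)/w$, and $\Phi$ and $\varphi$ are the standard normal distribution function and density. Take $x_0=0.1w$ and raise $a$ from 2 to 3. The vertical shift gains 4.5%, while the bias loses 47%.

The effect of interactions on this law has a definite sign in two opposite kinds of shell.

**Result 4.** *In description (A) with Gaussian couplings, let $D=U-x_0\,\delta M-w^2\,d\delta M/dH$.*

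1. *For any bonds, $D$ is negligible compared with $d\delta M/dH$ as $H\to\infty$.*
2. *If all $K_{ij}\ge0$, then $D\le0$.*
3. *For a Sherrington-Kirkpatrick shell, with independent centred Gaussian bonds of variance $K^2/N$, the limiting quantities per spin as $N\to\infty$ satisfy $D\ge0$. This holds at every temperature, for almost every $(H,w)$.*

Let $\chi_{ij}$ be $\beta\mu^2$ times the averaged thermal covariance of $s_i$ and $s_j$. Then $d\delta M/dH=\sum_{ij}\chi_{ij}$, and Eq. (6) gives

$$D=-w^2\sum_{i\ne j}\chi_{ij}.$$

In the expansion used for Result 1, the covariance of two distinct spins is of order $y^2$, while $d\delta M/dH$ is of order $y$. This proves the first statement. For ferromagnetic bonds the covariances are nonnegative in arbitrary local fields, by the FKG inequality [14]. This proves the second.

For the third, put $h=\beta\mu(x_0+H)$ and $\lambda=\beta\mu w$. Let $p(h,\lambda)$ be the limit of the disorder-averaged logarithm of the partition function of Eq. (3), per spin. The Parisi formula with independent random fields [15] states that

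$$p(h,\lambda)=\inf_\zeta\,\big[\mathbb E\,\Psi_\zeta(h+\lambda z)-c_\zeta\big].$$

Here $z$ is a standard Gaussian and $\zeta$ runs over the Parisi order parameters. The Lipschitz function $\Psi_\zeta$ and the constant $c_\zeta$ do not depend on $h$ or $\lambda$. The mean of an infimum is at most the infimum of the means, and Gaussian variances add. Hence, for $s>0$,

$$\mathbb E\,p(h+\sqrt s\,z,\lambda)\le p\big(h,\sqrt{\lambda^2+s}\big). \tag{12}$$

The function $p$ is convex and Lipschitz, being a limit of uniformly Lipschitz convex functions. It is therefore twice differentiable almost everywhere. At such a point, expanding Eq. (12) to first order in $s$ gives $\lambda\,\partial_h^2p\le\partial_\lambda p$. By convexity the first derivatives at finite $N$ converge there, so that

$$\delta M/M_p\to\partial_hp,\qquad (U-x_0\,\delta M)/M_p\to w\,\partial_\lambda p .$$

Since $d/dH=\beta\mu\,\partial_h$, the inequality is $D\ge0$. No assumption of replica symmetry has been made.

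We turn finally to the size dependence. A change in the number of pinned clusters, such as the $1/d$ surface factor, multiplies $U$ and $\delta M$ equally. At a fixed coupling distribution, different size trends must therefore come from a change in the shape of $F$.

**Result 5.** *Consider two samples obeying Eq. (9) with the same Gaussian $\rho$, with $x_0>0$ and $H\ge0$. Let their responses $F^{(1)}$ and $F^{(2)}$ be odd, nondecreasing and not identically zero. Suppose that the second is harder to polarize, in the sense that $F^{(2)}=rF^{(1)}$ on $u>0$ with $r$ nondecreasing. Then*

$$\frac{\delta M^{(2)}}{\delta M^{(1)}}\le\frac{U^{(2)}}{U^{(1)}}. \tag{13}$$

To prove this, put $\bar u=x_0+H$ and $S(u)=\rho(u-H)-\rho(-u-H)$, which is positive for $u>0$. Folding the integrals of Eq. (9) onto $u>0$ gives

$$\frac{U}{\delta M}+H=\frac{\int_0^\infty u\coth(u\bar u/w^2)\,F(u)S(u)\,du}{\int_0^\infty F(u)S(u)\,du}.$$

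This is a weighted mean of an increasing function of $u$. Multiplying the weight by a nondecreasing factor $r$ cannot lower such a mean. Thus $U/\delta M$ is at least as large in the second sample. All four quantities in Eq. (13) are positive, by $S>0$ and Eq. (11), so the result follows.

As an example, take initially unpolarized clusters that are set only when $|u|$ exceeds a threshold $\eta$. With $a_\pm=(\eta\pm\bar u)/w$,

$$\delta M=M_p[\Phi(a_+)-\Phi(a_-)],\qquad U=x_0\,\delta M+M_pw[\varphi(a_-)+\varphi(a_+)] .$$

For large $\eta$ the normal tail expansion gives $U/\delta M\simeq\eta-H$. Both shifts vanish with the same Gaussian factor, and the vertical shift does so faster by one power of $\eta$. If the threshold grows with particle size, this gives both features reported above the size maximum in Ref. [3]. That growth is an assumption about the material and is not derived here.

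These results have definite limits. They concern collinear moments and a core that is aligned during cooling. Results 3 and 5 also require coupling and pinning to be independent, although Result 2 does not. The loops of Ref. [3] were unsaturated at 17 kOe, so Eq. (2) cannot be applied to them and the objection of Ref. [10] remains open for those samples. We have therefore compared trends only and fitted no data. A quantitative test needs an aligned sample whose cores reverse completely.

## Conclusion

The relation between exchange bias and vertical shift has been derived for a collinear core-shell model. For independent clusters, a spread of pinning strengths is neither necessary nor sufficient to separate their cooling-field dependences, whereas a spread of exchange fields is both. For an interacting Ising shell frozen from equilibrium, the bias overshoots exactly when $\langle Je^{-2J/k_BT_f}\rangle<0$, regardless of frustration. When the couplings of independent clusters are Gaussian and uncorrelated with the pinning, the bias is fixed by the vertical shift and its cooling-field derivative, for any kinetics. The mismatch between the two shifts then measures the distribution of couplings at the buried interface.
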